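\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\lcm}{lcm}

\title[Ample line bundles on simple abelian varieties]{On the map defined by an ample line bundle on a simple abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an ample line bundle $L$ on a simple complex abelian variety $A$ of dimension $g$ defines a generically finite map whenever $h^0(L)$ has a prime factor $p\ge g+2$. The map is birational if $g$ is even or $\End(A)=\Z$, and for this the bound on $p$ is optimal. Without an arithmetic hypothesis, generic finiteness can fail with $h^0(L)=2^{\lfloor g/2\rfloor}$.
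\end{abstract}

\maketitle

\section{Introduction}

A classical problem on theta functions is to decide which ample line bundles $L$ on an abelian variety $A$ of dimension $g$ give a birational, or at least generically finite, map $\varphi_L$.

The theorems of Lefschetz and Ohbuchi \cite{Oh} deal with powers of line bundles. For primitive $L$ the case of surfaces was studied by Ramanan \cite{Ra} and by Birkenhake, Lange and van Straten \cite{BLvS}. In any dimension, Debarre, Hulek and Spandaw \cite{DHS} proved that $\varphi_L$ is birational if $(A,L)$ is \emph{generic} of type $(1,\dots,1,d)$ and $d\ge g+2$. For a given $A$ one expects the obstructions to come from abelian subvarieties (see \cite{KL,It}), so the basic case is that of a simple abelian variety. Even there, the criteria known to us require exponentially many sections. For instance Jiang's theorem \cite{Ji}, which yields projective normality, applies when $L^g>(4g)^g$.

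We show that an exponential bound is unavoidable if only the size of $h^0(L)$ is taken into account, and that the bound becomes linear once its prime factors are considered. Put
\[
\lambda_k=\lcm(1,2,\dots,k+1),\qquad \tau_k=\prod_{p\text{ prime}}p^{\lfloor k/(p-1)\rfloor}.
\]

\begin{thmA}
Let $L$ be an ample line bundle of type $(d_1,\dots,d_g)$ on a simple abelian variety. If the image of $\varphi_L$ has dimension $k<g$, then $d_g$ divides $\lambda_k$ and $h^0(L)$ divides $\tau_k$. In particular, if $L$ has type $(1,\dots,1,d)$ with $d$ a prime power, the image has dimension $\min(g,d-1)$.
\end{thmA}

\begin{thmB}
Let $L$ be an ample line bundle on a simple abelian variety $A$ of dimension $g$, and suppose that $h^0(L)$ is divisible by a prime $p\ge g+2$. Then $\varphi_L$ is birational in each of the following cases:
\begin{enumerate}
\item $g$ is even;
\item $\End(A)=\Z$;
\item the base locus of $|L|$ is finite or empty.
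\end{enumerate}
\end{thmB}

\begin{thmC}
For every $g\ge2$ there are an abelian variety $A$ of dimension $g$ with $\End(A)=\Z$ and an ample line bundle $L$ on $A$ with $h^0(L)=2^{\lfloor g/2\rfloor}$, such that $\varphi_L$ is not generically finite.
\end{thmC}

The proofs of Theorems A and B compare two pieces of information about a smooth model $Z$ of the image. The theta group acts on the cohomology of the powers of the hyperplane bundle, and this forces the large prime factors of $h^0(L)$ to divide $\chi(\OO_Z)$. On the other hand, the simplicity of $A$ leaves $Z$ with very few holomorphic forms. Divisibility arguments of this kind are familiar from the study of the index of a variety \cite{ELW}, and Duncan and Sharma \cite{DS} bound obstructions to linearization by the same use of the Hilbert polynomial. The closest earlier work in method is that of Koll\'ar and Zhuang \cite{KZ}, who use Chern numbers to study equivariant rational images of abelian varieties. The examples of Theorem C are isogenous to hyperelliptic Jacobians, and we use the description of these by polynomial matrices \cite{Mu2,Be}.

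Since $\varphi_L$ cannot be birational when $h^0(L)\le g+1$, the bound in Theorem B is sharp. Thus, in prime degree, the birationality threshold of \cite{DHS} holds for every abelian variety with $\End(A)=\Z$, and for every simple one of even dimension. Two questions remain open. We do not know whether Theorem B holds when (1), (2) and (3) all fail; Theorem \ref{thm:B} shows that the image in a counterexample would be of Calabi--Yau type. Nor do we know whether the last assertion of Theorem A holds for all $d$. Its analogue for arbitrary types fails in every dimension $g\ge6$ (Theorem \ref{thm:C}).

Throughout, we work over $\C$, and $L$ is an ample line bundle of type $(d_1,\dots,d_g)$ on an abelian variety $A$ of dimension $g\ge1$, where $d_i$ divides $d_{i+1}$. We write $d=h^0(L)=d_1\cdots d_g$, so that $L^g=g!\,d$. Translation by $a$ is denoted by $t_a$, and the $p$-adic valuation by $v_p$. We call $\varphi_L$ birational if it is birational onto its image. A finite cover is quasi-\'etale if it is \'etale in codimension one.

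\section{Setup and definitions}

We first collect the facts on theta groups that we need (see \cite{Mu1} or \cite[Chapter 6]{BL}). The group $K(L)=\{a\in A\mid t_a^*L\simeq L\}$ is isomorphic to $\bigoplus_i(\Z/d_i)^2$. The \emph{theta group} is a central extension
\[
1\longrightarrow\C^*\longrightarrow\G(L)\longrightarrow K(L)\longrightarrow0,
\]
whose commutator induces a nondegenerate alternating pairing $e^L$ on $K(L)$. It acts on $H^0(L)$, with $\C^*$ acting by scalar multiplication, and $\varphi_L$ is equivariant for the resulting action of $K(L)$ on $\PP^{d-1}$.

\begin{dfn}
\hfill
\begin{enumerate}
\item A finite-dimensional representation of $\G(L)$ has \emph{weight $j$} if every $t\in\C^*$ acts on it as $t^j$.
\item We denote by $Z$ a projective $K(L)$-equivariant resolution of the closure of the image of $\varphi_L$, by $\varphi\colon A\dashrightarrow Z$ the induced map, and by $H$ the pull-back of $\OO_{\PP^{d-1}}(1)$ to $Z$.
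\end{enumerate}
\end{dfn}

\begin{exa}\label{ex:weight}
The group $\G(L)$ acts on $H$. Hence, if $\mathcal E$ is a $K(L)$-linearized vector bundle on $Z$, the spaces $H^i(Z,H^{\otimes j}\otimes\mathcal E)$ are representations of weight $j$.
\end{exa}

\begin{lem}\label{lem:weight}
Let $V$ be a representation of weight $j$. Then $d_g$ divides $j\dim V$. Moreover, if $p$ is a prime not dividing $j$, then $p^{v_p(d)}$ divides $\dim V$.
\end{lem}

\begin{proof}
Some commutator in $\G(L)$ is a primitive $d_g$-th root of unity $\zeta$. Its determinant on $V$ is $\zeta^{j\dim V}$, and this must be $1$.

For the second assertion let $K_p$ be the Sylow $p$-subgroup of $K(L)$, and let $I\subset K_p$ be a maximal isotropic subgroup, so that $K_p/I$ has order $p^{v_p(d)}$. Lift $I$ to a subgroup of $\G(L)$ and decompose $V$ into eigenspaces for $I$. A lift of $a\in K_p$ permutes these eigenspaces, multiplying their characters by $e^L(\,\cdot\,,a)^j$. As $p\nmid j$, this defines a free action of $K_p/I$ on the set of nonzero eigenspaces, and the action preserves their dimensions.
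\end{proof}

For Theorem B we will also use the following known results.

\begin{thm}\label{thm:known}
Let $Y$ be a smooth projective variety.
\begin{enumerate}
\item \textup{(\cite{BDPP})} If $Y$ is not uniruled, then $K_Y$ is pseudo-effective.
\item \textup{(\cite{Dr,Go})} If $K_Y$ has numerical dimension $\kappa_\sigma(K_Y)=0$, then $Y$ is birational to a projective variety $Y_0$ with terminal singularities and $K_{Y_0}\sim_\Q0$.
\item \textup{(\cite[Theorem 1.5]{HP})} Such a $Y_0$ has a quasi-\'etale cover which is a product of an abelian variety, irreducible Calabi--Yau varieties and irreducible symplectic varieties. The factors have canonical singularities and trivial canonical bundle. The algebra of global reflexive differential forms is generated by a form of top degree on a Calabi--Yau factor, and by a $2$-form on a symplectic factor.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorems 0 and 1]{Ri}}]\label{thm:ribet}
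If $g$ is odd and $\End(A)=\Z$, then the Hodge classes of $A$ are generated by divisor classes. Thus every Hodge class in $H^{2j}(A,\Q)$ is a rational multiple of $L^j$.
\end{thm}

\section{Proof of Theorem A}

The argument applies to all abelian varieties and gives the following.

\begin{thm}\label{thm:A}
Let $A$ be any abelian variety and let $k=\dim Z$. Then either $d_g\mid\lambda_k$ and $d\mid\tau_k$, or there is an abelian subvariety $B\ne A$ such that each component of a general fibre of $\varphi$ lies in a translate of $B$.
\end{thm}

\noindent If $A$ is simple and $k<g$, the second alternative is impossible. If moreover $d=d_g$ is a prime power, then $d\mid\lambda_k$ means that $d\le k+1$, and so $k=d-1$. Hence Theorem \ref{thm:A} implies Theorem A. We start with a standard remark on invariant forms.

\begin{lem}\label{lem:forms}
Let $\eta$ be a nonzero holomorphic form of positive degree on $A$. There is an abelian subvariety $B\ne A$ with the following property: if $F\subset A$ is an irreducible subvariety, and the contraction $\iota_v\eta$ vanishes for all vectors $v$ tangent to $F$ at a general point, then $F$ lies in a translate of $B$.
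\end{lem}

\begin{proof}
The form $\eta$ is translation invariant, and $T=\{v\in T_0A\mid\iota_v\eta=0\}$ is a proper subspace of $T_0A$. Let $B$ be the largest abelian subvariety whose tangent space lies in $T$. The abelian subvariety $B'$ generated by $F-F$ is the image of $F^{2m}$ under the alternating sum, for $m$ large. By generic smoothness $T_0B'$ is spanned by translates of tangent spaces of $F$ at general points. So $T_0B'\subset T$ and $B'\subset B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We reduce the statement to a divisibility property of $\chi(\OO_Z)$.

\medskip
\textit{Claim 1:} $d_g$ divides $\lambda_k\,\chi(\OO_Z)$, and $d$ divides $\tau_k\,\chi(\OO_Z)$.
\medskip

Grant this for the moment. If $Z$ has no nonzero holomorphic forms of positive degree, then $\chi(\OO_Z)=1$ and the first alternative holds. Otherwise, let $\eta$ be such a form. As $\varphi$ is dominant and defined in codimension one, $\varphi^*\eta$ extends to a nonzero holomorphic form on $A$. Its contraction with vectors tangent to a general fibre vanishes, so Lemma \ref{lem:forms} gives the second alternative.

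We now prove Claim 1. The polynomial $P(j)=\chi(Z,H^{\otimes j})$ has degree $k$, so its $(k+1)$-st difference vanishes:
\[
\chi(\OO_Z)=P(0)=\sum_{j=1}^{k+1}(-1)^{j-1}\binom{k+1}{j}P(j).
\]
By Example \ref{ex:weight} and Lemma \ref{lem:weight}, $d_g$ divides $jP(j)$. Hence it divides $\lambda_kP(j)$ for $1\le j\le k+1$, and the first assertion follows.

For the second, let $x_1,\dots,x_k$ be the Chern roots of $T_Z$. The $i$-th elementary symmetric function of $e^{x_1}-1,\dots,e^{x_k}-1$ is the Chern character of an integral combination $\gamma_i$ of exterior powers of $T_Z$. It equals $c_i(Z)$ plus terms of higher degree. Thus, when $i_1+\dots+i_r=k$, the Riemann--Roch theorem gives
\[
\chi(Z,H\otimes\gamma_{i_1}\otimes\dots\otimes\gamma_{i_r})=c_{i_1}(Z)\cdots c_{i_r}(Z).
\]
The left hand side is an integral combination of dimensions of representations of weight $1$. By Lemma \ref{lem:weight}, $d$ therefore divides every Chern number of $Z$. Finally, $\tau_k$ times the $k$-th Todd polynomial has integral coefficients \cite[\S1.7]{Hi}, so $d$ divides $\tau_k\,\chi(\OO_Z)$.
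\end{proof}

\section{Proof of Theorem B}

We first describe what can happen without any hypothesis on $d$.

\begin{thm}\label{thm:B}
Suppose that $A$ is simple and that $\varphi$ is generically finite but not birational. Then one of the following holds:
\begin{enumerate}
\item[(a)] $d_g$ divides $c\,\lambda_g$ for some integer $c$ with $1\le c\le g/2+1$;
\item[(b)] $g\ge3$ is odd, $Z$ is birational to a terminal variety with torsion canonical class, $h^{g,0}(Z)=1$, and $h^{i,0}(Z)=0$ for $0<i<g$.
\end{enumerate}
\end{thm}

The proof uses the following lemma.

\begin{lem}\label{lem:transl}
Suppose that $A$ is simple and $d\ge2$. If $\varphi\circ t_a=\varphi$, then $a=0$.
\end{lem}

\begin{proof}
Write $|L|=|M|+F$, where $F$ is the fixed divisor. Nonzero effective divisors on $A$ are ample, so $F\ne0$ would give $h^0(L)=(M+F)^g/g!>M^g/g!=h^0(M)$. Hence $F=0$, and $t_a$ preserves every member of $|L|$. It follows that $a\in K(L)$ and that a lift of $a$ acts on $H^0(L)$ as a scalar. Then $e^L(a,\,\cdot\,)$ is trivial, so $a=0$.
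\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Claim 1, case (a) holds whenever $1\le\chi(\OO_Z)\le g/2+1$. In particular we may assume that $Z$ carries a nonzero holomorphic form $\eta$ of some degree $i>0$.

\medskip
\textit{Claim 2:} $Z$ is birational to a terminal variety $Z_0$ with $K_{Z_0}\sim_\Q0$, which has a quasi-\'etale cover $Z_1$ that is abelian, irreducible Calabi--Yau, or irreducible symplectic. Moreover, $\varphi$ lifts to a dominant map $A'\dashrightarrow Z_1$ for some isogeny $A'\to A$.
\medskip

Let us first deduce the theorem. The holomorphic forms of $Z$ inject into the reflexive forms of $Z_1$. If $Z_1$ is symplectic, or Calabi--Yau of even dimension, these have even degree and span a space of dimension at most $g/2+1$. Then $1\le\chi(\OO_Z)\le g/2+1$. If $Z_1$ is Calabi--Yau of odd dimension $g\ge3$, then either $\chi(\OO_Z)=1$ or (b) holds.

Suppose that $Z_1$ is abelian. Then $A'\to Z_1$ is an \'etale morphism, so $A'\to Z_0$ is finite and quasi-\'etale. Let $Z_2\to Z_0$ be its Galois closure, with group $\Gamma$. By purity of the branch locus $Z_2\to A'$ is \'etale, so we may regard $Z_2\to A$ as an isogeny, with kernel $T\subset\Gamma$. By Lemma \ref{lem:transl}, $T$ is the group of all translations in $\Gamma$. Hence $T$ is normal, and $\varphi$ is birationally the quotient of $A$ by the nontrivial group $\Gamma/T$.

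Choose $\sigma\in\Gamma/T$ of prime order $\ell$ and let $u\in\End(A)$ be its linear part. Then $u\ne1$ and $u^\ell=1$. Let $a\in K(L)$. Using $\sigma t_a\sigma^{-1}=t_{u(a)}$, the equality $\varphi\circ\sigma=\varphi$ and the equivariance of $\varphi$, we get
\[
\varphi\circ t_{u(a)}=\varphi\circ t_a\circ\sigma^{-1}=a\circ\varphi\circ\sigma^{-1}=a\circ\varphi=\varphi\circ t_a .
\]
So $K(L)\subset\ker(u-1)$, by Lemma \ref{lem:transl}. Since $\End(A)$ has no zero divisors, $1+u+\dots+u^{\ell-1}=0$. Thus $H_1(A,\Z)$ is a projective $\Z[\zeta_\ell]$-module of rank $2g/(\ell-1)$, and
\[
\ker(u-1)\simeq(\Z/\ell)^{2g/(\ell-1)}.
\]
As $K(L)$ contains $(\Z/d_g)^2$ and $d_g>1$, we conclude that $d_g=\ell\le g+1$. So (a) holds.

\medskip
It remains to prove Claim 2. We begin by showing that $Z$ is not uniruled. Otherwise a general point of $Z$ lies on a nonconstant curve $h\colon\PP^1\to Z$ with $h^*T_Z$ globally generated. Contraction with $\eta$ defines a map
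\[
T_{\PP^1}=\OO_{\PP^1}(2)\longrightarrow h^*\Omega_Z^{i-1},
\]
which is zero because the target is a sum of line bundles of degree at most $0$. The preimage of $h(\PP^1)$ in $A$ then contains a curve whose tangent vectors contract $\varphi^*\eta$ to zero. As $A$ is simple, this contradicts Lemma \ref{lem:forms}.

Hence $K_Z$ is pseudo-effective. Resolve $\varphi$ to a morphism $f\colon X\to Z$, with $X$ smooth and birational to $A$. As $K_X-f^*K_Z$ is effective, we have $\kappa_\sigma(K_Z)\le\kappa_\sigma(K_X)=0$ (see \cite[Chapter V]{Na}). Theorem \ref{thm:known} now provides $Z_0$ and a quasi-\'etale cover $Z_1\to Z_0$ which is a product of factors of the three stated kinds.

Let $\omega$ be a nowhere vanishing section of $mK_{Z_0}$, for a suitable $m>0$, and let $D$ be a prime divisor on $A$. The valuation $\operatorname{ord}_D$ restricts on $\C(Z)$ to $e\cdot\operatorname{ord}_F$, where $e\ge1$ and $F$ is a divisor over $Z_0$. If $\alpha\ge0$ is the discrepancy of $F$, then
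\[
\operatorname{ord}_D(\varphi^*\omega)=m\bigl(e(\alpha+1)-1\bigr)\ge0 .
\]
Thus $\varphi^*\omega$ is a nonzero holomorphic pluricanonical form on $A$, and so it has no zeros. It follows that $\alpha=0$, and since $Z_0$ is terminal, $F$ is a divisor on $Z_0$. Therefore the open set $U\subset A$ on which $A\dashrightarrow Z_0$ is defined and takes values in the smooth locus has complement of codimension at least two. The cover $Z_1\to Z_0$ is \'etale over the smooth locus, and $\pi_1(U)=\pi_1(A)$. So a component of $U\times_{Z_0}Z_1$ extends to an isogeny $A'\to A$, with a dominant map $A'\dashrightarrow Z_1$.

Finally, let $Y$ be a resolution of a positive-dimensional factor of $Z_1$. It has a nonzero holomorphic form of top degree. Since $A'$ is simple, Lemma \ref{lem:forms} shows that $A'\dashrightarrow Y$ is generically finite. Hence $\dim Y=g$, and $Z_1$ has a single factor.
\end{proof}

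\begin{proof}[Proof of Theorem B]
The prime $p$ divides $d_g$ and does not divide $\lambda_g$. By Theorem A the map $\varphi$ is generically finite, say of degree $\delta$. Suppose that $\delta\ge2$. Case (a) of Theorem \ref{thm:B} is excluded because $p>g/2+1$, so we are in case (b). In particular $g$ is odd, which proves (1). In the other two cases we contradict the following.

\medskip
\textit{Claim 3:} If $g$ is odd and (2) or (3) holds, then $v_p(\delta\cdot H^g)=v_p(d)$.
\medskip

Indeed, sending a general point of $Z$ to the sum of its $\delta$ preimages defines a rational map $Z\dashrightarrow A$. It is constant, since $h^{1,0}(Z)=0$. For $a\in K(L)$ the fibre over $a\cdot z$ is the translate by $a$ of the fibre over $z$, so $\delta a=0$. Hence $p$ divides $\delta$. On the other hand, with $P(j)=\chi(Z,H^{\otimes j})$,
\[
H^g=\sum_{i=0}^g(-1)^{g-i}\binom gi P(i+1).
\]
The weights $1,\dots,g+1$ are prime to $p$, so Lemma \ref{lem:weight} gives $v_p(H^g)\ge v_p(d)$. Thus $v_p(\delta\cdot H^g)>v_p(d)$, contrary to Claim 3.

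To prove Claim 3, take a $K(L)$-equivariant resolution $\mu\colon X\to A$ of the indeterminacies of $\varphi$, and let $f\colon X\to Z$ be the induced morphism. Then $f^*H=\mu^*L-E$, where $E$ is a $K(L)$-invariant effective divisor lying over the base locus. For $1\le j\le g$ we have
\[
\mu_*(E^j)=m_jL^j\quad\text{in }H^{2j}(A,\Q)
\]
for some $m_j\in\Q$. In case (2) this follows from Theorem \ref{thm:ribet}. In case (3) the left hand side vanishes for $j<g$, while $H^{2g}(A,\Q)$ is spanned by $L^g$. By the projection formula,
\begin{equation}\label{eq:degree}
\delta\cdot H^g=(\mu^*L-E)^g=g!\,d\,\Bigl(1+\sum_{j=1}^g(-1)^j\binom gj m_j\Bigr).
\end{equation}

Let $q\colon A\to\bar A=A/K(L)$ be the quotient. The group $K(L)$ acts freely on $X$, so $E$ descends to $X/K(L)$. By flat base change, $\mu_*(E^j)$ is the pull-back of an integral class on $\bar A$. Dividing the $i$-th pair of a symplectic basis of $H_1(A,\Z)$ by $d_i$ gives a basis of $H_1(\bar A,\Z)$. In terms of the dual basis $x_1,y_1,\dots,x_g,y_g$ we have, up to sign,
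\[
c_1(L)=q^*\sum_{i=1}^g\frac1{d_i}\,x_i\wedge y_i .
\]
The coefficient of $\prod_{i>g-j}x_i\wedge y_i$ in $m_jL^j$ is thus $\pm\, m_j\,j!/(d_{g-j+1}\cdots d_g)$, and it must be an integer. As $p\mid d_g$ and $p\nmid j!$, we get $v_p(m_j)\ge1$. So the last factor in \eqref{eq:degree} is a $p$-adic unit. The same is true of $g!$, and the claim follows.
\end{proof}

\section{Proof of Theorem C}

Theorem C is the case $s=\lfloor g/2\rfloor$ of the next statement.

\begin{thm}\label{thm:C}
Let $C$ be a hyperelliptic curve of genus $g\ge2$ and let $1\le s\le g$. There are an abelian variety $A$ isogenous to the Jacobian of $C$ and an ample line bundle $L$ on $A$ with $h^0(L)=2^s$, such that the image of $\varphi_L$ has dimension at most $2s-1$.
\end{thm}

\noindent Indeed, in every genus there are hyperelliptic Jacobians with endomorphism ring $\Z$ (see \cite{Za}), and this property is invariant under isogeny. Taking $s=3$, we also see that for $g\ge6$ the image can have dimension smaller than $\min(g,h^0(L)-1)$.

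\begin{proof}
Write $C$ as $y^2=\prod_{i=0}^{2g+1}(x-e_i)$. Let $\pi\colon C\to\PP^1$ be the double cover and let $P_i$ be the point over $e_i$. For a subset $S\subset\{0,\dots,s\}$ of even cardinality $2m$ put
\[
\eta_S=\pi^*\OO(m)\otimes\OO_C\Bigl(-\sum_{i\in S}P_i\Bigr).
\]
These line bundles are distinct and form a subgroup of order $2^s$ of $\Pic^0(C)$. Let $J=\Pic^{g-1}(C)$, with any choice of origin. Let $\Theta\subset J$ be the theta divisor, and consider its translates
\[
\Theta_S=\{N\in J\mid h^0(N\otimes\eta_S)>0\}.
\]
The $\OO_J(\Theta_S-\Theta)$ form a subgroup of order $2^s$ of $\Pic^0(J)$. It determines an isogeny $q\colon A\to J$ with $q_*\OO_A=\bigoplus_S\OO_J(\Theta_S-\Theta)$. Set $L=q^*\OO_J(\Theta)$. By the projection formula, $H^0(L)$ has a basis of $2^s$ sections $\theta_S$ with divisors $q^*\Theta_S$.

\medskip
\textit{Claim 4:} There are regular functions $r_S$ on $U=J\setminus\Theta$, generating a field of transcendence degree at most $2s-1$, such that the zero set of $r_S$ is $U\cap\Theta_S$.
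\medskip

This suffices. For $S\ne\emptyset$ the prime divisors $\Theta_S$ and $\Theta$ are distinct and numerically equivalent, so the divisor of $r_S$ on $J$ is $n_S(\Theta_S-\Theta)$ for some $n_S\ge1$. Then $(\theta_S/\theta_\emptyset)^{n_S}$ is a constant multiple of $q^*r_S$. Hence the function field of the image of $\varphi_L$ has transcendence degree at most $2s-1$.

To construct the $r_S$, take vectors $v_0,\dots,v_s\in\C^2$. For $|S|=2m$ let $\Delta_S(v)$ be the determinant of the linear map
\begin{equation}\label{eq:interp}
\C^2\otimes\C[x]_{<m}\longrightarrow\C^S,\qquad w\longmapsto\bigl(\det(w(e_i),v_i)\bigr)_{i\in S}.
\end{equation}
It is linear in each $v_i$ with $i\in S$, and invariant under $\mathrm{SL}_2$. The general $\mathrm{SL}_2$-orbit in $(\C^2)^{s+1}$ has dimension $3$, so any $2s$ of the polynomials $\Delta_S^2$ are algebraically dependent. Now attach to $v=(a,b)$ the endomorphism $w\mapsto\det(w,v)\,v$, that is
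\[
X(v)=\begin{pmatrix}ab&-a^2\\ b^2&-ab\end{pmatrix}.
\]
This is an $\mathrm{SL}_2$-equivariant map onto the set of nilpotent matrices. Being quadratic in each $v_i$ with $i\in S$, the function $\Delta_S^2$ is a polynomial $R_S$ in the entries of the $X(v_i)$. As a function on tuples of nilpotent matrices, $R_S$ is invariant under simultaneous conjugation.

Let $N\in U$. The rank two bundle $\pi_*N$ has no cohomology, so $\pi_*N=W_N\otimes\OO(-1)$ with $W_N=H^0(N\otimes\pi^*\OO(1))$. Multiplication by $y$ on the fibre of $\pi_*N$ at $e_i$ gives an endomorphism $X_i(N)$ of $W_N$. Since $y$ is a local parameter at $P_i$, this endomorphism is nilpotent and nonzero, and its image consists of the values of the local sections which vanish at $P_i$. After choosing a Poincar\'e bundle, the $W_N$ form a vector bundle on $U$ and the $X_i$ are endomorphisms of it. Therefore
\[
r_S(N)=R_S\bigl(X_0(N),\dots,X_s(N)\bigr)
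\]
is a well-defined regular function on $U$. The $r_S$ satisfy every algebraic relation satisfied by the $\Delta_S^2$, which gives the bound on the transcendence degree.

Finally, choose a basis of $W_N$ and write $X_i(N)=X(v_i)$, so that $v_i$ spans the image of $X_i(N)$. The source of \eqref{eq:interp} is then $H^0(N\otimes\pi^*\OO(m))$. Its kernel is the space of sections vanishing at $P_i$ for all $i\in S$, namely $H^0(N\otimes\eta_S)$. So $r_S(N)=0$ if and only if $N\in\Theta_S$.
\end{proof}

\end{document}
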